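\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]
\newtheorem{reduction}{Reduction}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\DS}[1]{\mathcal{D}^+(#1)}
\newcommand{\good}{\mathbf{1}[T \text{ is good}]}

\title{\textbf{Building a Good Team Without Estimating the Optimum:\\ A Short Proof of the Feldman--Izsak Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Secretary Problem} asks for a rule that picks a good candidate from a randomly ordered sequence when no decision can be postponed or undone. Feldman and Izsak (SODA 2017) studied a version in which a whole team is picked. The team must be independent in a matroid of rank $k$, and its value is given by a non-negative monotone set function of supermodular degree $d$. Their main theorem is a competitive ratio of $O(d^3 \log d + d^2 \log k)$. Its proof combines an algorithm for small ranks, a threshold algorithm, and a greedy estimator of the optimum that requires its own concentration bound.

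We give a short, self-contained proof that uses a threshold algorithm alone. The algorithm remembers one number from its sample, and its analysis consists of three elementary lemmata. The ratio obtained is $O(d^2 \log k)$, so the term $d^3 \log d$ disappears as well.
\end{abstract}

\section{Introduction} \label{sec:introduction}

An employer facing the \textsc{Secretary Problem} meets $n$ candidates in random order, and must accept or dismiss each of them before meeting the next. If there is one position to fill, a simple rule is asymptotically optimal: watch a prefix of the candidates, and then take the first one who beats all of them~\cite{Dynkin}.

Nearly the same rule can fill several positions subject to a matroid constraint of rank $k$. One divides the best value in the prefix by a random power of two, and uses the result as a threshold. This is $O(\log k)$-competitive for linear objectives~\cite{BIK07} and for submodular ones~\cite{GRST10}. Neither class allows a candidate to become more valuable in the company of another. Feldman and Izsak~\cite{FI17} introduced a model that does allow such synergy, and proved that it admits an $O(d^3 \log d + d^2 \log k)$-competitive algorithm. Here $d$ is the \emph{supermodular degree}~\cite{FI13} of the objective, which bounds the number of colleagues that can raise the contribution of any one candidate.

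Their algorithm is considerably more elaborate than the above rule, and its analysis passes through about thirty intermediate statements. Does synergy really call for this machinery?

We show that it does not. Once the prefix is shortened and candidates are hired together with their future colleagues, the simple rule is $O(d^2 \log k)$-competitive. This gives the theorem of Feldman and Izsak in the same model and with the same bound on the running time.

\section{Preliminaries} \label{sec:preliminaries}

Our notation follows~\cite{FI17}. Throughout, $\cN$ is a ground set of size $n$, and $f\colon 2^\cN \to \mathbb{R}_{\geq 0}$ is monotone, that is, $f(A) \leq f(B)$ for $A \subseteq B$. We abbreviate $S \cup \{u\}$ to $S + u$, and write $f(u \mid S) = f(S + u) - f(S) \geq 0$ for the \textsf{marginal} of $u$ with respect to $S$.

\subsection{Matroids}

A \textsf{matroid} $(\cN, \cI)$ is given by a non-empty family $\cI \subseteq 2^\cN$ of \textsf{independent} sets that is closed under taking subsets and has the \textsf{augmentation property}: if $A, B \in \cI$ and $|A| < |B|$, then $A + u \in \cI$ for some $u \in B \setminus A$. Its \textsf{rank} is $k = \max_{A \in \cI} |A|$. We ignore the trivial case $k = 0$.

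\subsection{Supermodular degree}

\begin{definition}[Feige and Izsak~\cite{FI13}]
An element $v$ is a \textsf{dependency} of $u$ if $f(u \mid S + v) > f(u \mid S)$ for some $S \subseteq \cN$. The set of dependencies of $u$ is denoted by $\DS{u}$, and the \textsf{supermodular degree} of $f$ is $d = \max_{u \in \cN} |\DS{u}|$.
\end{definition}

We set $\Delta = d + 1$, so that $|\DS{u} + u| \leq \Delta$. We need two standard facts about dependencies.

\begin{observation} \label{obs:basic}
Let $u, v \in \cN$.
\begin{enumerate}
\item[(a)] $v \in \DS{u}$ if and only if $u \in \DS{v}$.
\item[(b)] If $A \subseteq B$ and $B \setminus A$ contains no dependency of $u$, then $f(u \mid B) \leq f(u \mid A)$.
\end{enumerate}
\end{observation}
\begin{proof}
Part~(a) follows from the identity $f(u \mid S + v) - f(u \mid S) = f(v \mid S + u) - f(v \mid S)$. For~(b), insert the elements of $B \setminus A$ into $A$ one by one. No insertion raises the marginal of $u$.
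\end{proof}

\subsection{Online algorithms}

Fix an independent set $OPT$ of maximum value. An algorithm is \textsf{$\alpha$-competitive} if, on every instance, its output $ALG$ satisfies $\bE[f(ALG)] \geq f(OPT)/\alpha$. The expectation covers both the arrival order and the algorithm's own random choices.

\subsection{Techniques}

The proof in~\cite{FI17} first builds a threshold algorithm that is told an estimate of $f(OPT)$. It then obtains the estimate by running a greedy algorithm on a sample, and proves that the result is concentrated. Concentration fails when one element carries much of the value, and that case is passed to a third algorithm, designed for matroids of small rank.

We record only the largest marginal $\mu$ that a sampled element can attain. This number may be arbitrarily smaller than $f(OPT)$, but with constant probability \emph{only $O(\Delta)$ elements can beat it}. Each of these few elements has probability $\Omega(1/\Delta)$ of arriving before all the others and before its own remaining dependencies. Hence, the threshold $\mu$ collects an $\Omega(1/\Delta)$ fraction of their value, however large that value is. The rest of the optimum is either negligible or covered by $O(\log k)$ thresholds below $\mu$. This argument replaces the estimator, the concentration bound and the small rank algorithm.

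Several ingredients come from earlier work. Scaling the sample maximum by a random power of two is due to Babaioff, Immorlica and Kleinberg~\cite{BIK07}, and was adapted to submodular functions by Gupta, Roth, Schoenebeck and Talwar~\cite{GRST10}. From~\cite{FI17} we take the sampling rate of order $1/\Delta$, the proof that such a sample leaves much of the optimum intact, the loop that adds an element with its future dependencies, and the bucketing of the optimum by order-dependent weights. Our treatment of the elements that beat $\mu$ is a variation on the classical secretary argument. Everything we use is proved below.

\section{Model and results} \label{sec:model}

We work in the model of~\cite{FI17}. Informally, a candidate can name at her interview the colleagues she works well with, including those who have not yet been interviewed, and can say how much she would contribute alongside them.

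In the \textsf{monotone matroid secretary problem}, the elements of $\cN$ arrive in a uniformly random order. Each must be accepted or rejected for good when it arrives, the accepted set must be independent, and the goal is to maximize its value under $f$. The algorithm knows $n$ and $d$. It may test any subset of $\cN$ for independence, and so it can find $k$ with $n$ tests. It learns about $f$ through two oracles.

\begin{definition}
Let $u$ be an element that has already arrived. The \textsf{online marginal oracle} returns $f(u \mid S)$ for any requested set $S \subseteq \cN$, and the \textsf{online supermodular oracle} returns $\DS{u}$.
\end{definition}

\paragraph{Additional notation.} The set $\cN_u$ consists of $u$ and all the elements that arrive before it. Inserting the elements of a set $X$ into a set $S$ in reverse order of arrival shows that
\begin{equation} \label{eq:telescope}
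	\sum_{u \in X} f(u \mid S \cup (X \setminus \cN_u)) = f(S \cup X) - f(S) \enspace.
\end{equation}

\subsection{Our results}

\begin{theorem} \label{thm:main}
The monotone matroid secretary problem has an algorithm with competitive ratio at most $80(d + 1)^2(\lceil \log_2 k \rceil + 4)$ and running time $\mathtt{Poly}(n, 2^d)$.
\end{theorem}

The ratio is $O(d^2 \log k)$, with the usual convention that $d$ and $\log k$ count as at least $1$ in asymptotic notation. Theorem~\ref{thm:main} therefore implies the main theorem of Feldman and Izsak~\cite[Theorem~3.2]{FI17}. In the proof we take $f(\varnothing) = 0$, as Reduction~\ref{r:normalized} in Appendix~\ref{app:normalized} allows.

\subsection{Related results}

\paragraph{Secretary problem.}
The matroid secretary problem was posed in~\cite{BIK07}, and submodular objectives were first treated in~\cite{BHZ13,GRST10}. For linear objectives, Singla~\cite{S26} recently obtained a ratio of $4$ on every matroid, and the optimal ratio $e$ has since been reached~\cite{ABHHMS26,H26}. By a reduction of Feldman and Zenklusen~\cite{FZ18}, constant ratios follow for submodular objectives. These results are stronger than Theorem~\ref{thm:main} when $d = 0$, but they do not cover objectives with $d \geq 1$.

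\paragraph{Set functions with complements.}
Feige and Izsak~\cite{FI13} defined the supermodular degree in order to study welfare maximization, and Feldman and Izsak~\cite{FI14} applied it to offline maximization under more general constraints. Chen, Teng and Zhang~\cite{CTZ18} later proposed a related parameter, the supermodular width. Besides their main theorem, Feldman and Izsak~\cite{FI17} prove ratios of $O(k \log k)$ for $k \leq d + 1$ and $O(d^3 \log d)$ for uniform matroids. We neither use nor reprove these two bounds. For general matroids and general $d$, theirs is the only earlier proof we know.

\section{General matroids (Theorem~\ref{thm:main})} \label{sec:proof}

Define the \textsf{best marginal} of an element $u$ by
\[
	m(u) = \max \{ f(u \mid D) : D \subseteq \DS{u},\ D + u \in \cI \} \enspace,
\]
with $m(u) = 0$ if $\{u\} \notin \cI$. This number does not depend on the arrival order, can be computed when $u$ arrives, and is at most $f(OPT)$. We show that Algorithm~\ref{alg:main} has the properties claimed in Theorem~\ref{thm:main}.

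\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsf{Threshold from the Sample Maximum}} \label{alg:main}
Draw $t$ from the binomial distribution $B(n, \frac{1}{4\Delta})$, and reject the set $T$ of the first $t$ elements.\;
Set $\mu \gets \max_{u \in T} m(u)$, or $\mu \gets 0$ if $T$ is empty.\;
Draw $j$ uniformly from $\{0, 1, \dotsc, L\}$, where $L = \lceil \log_2 k \rceil + 3$.\;
Set $\tau_j \gets \mu / 2^j$ and $S \gets \varnothing$.\;
\For{each remaining element $u$, upon its arrival}
{
	Call a set $D \subseteq \DS{u} \setminus \cN_u$ \emph{feasible} if $S \cup D + u \in \cI$.\;
	\If{some feasible $D$ has $f(u \mid S \cup D) > \tau_j$}
	{
		Pick a feasible $D$ maximizing $f(u \mid S \cup D)$, and update $S \gets S \cup D + u$.\;
	}
	Accept $u$ if and only if $u \in S$.\;
}
\end{algorithm}
\medskip

The set $S$ is always independent, and no element joins it after being rejected. Thus, the accepted elements are exactly those of the final $S$. Each arrival requires examining at most $2^d$ sets, which gives the running time. By the choice of $t$, the sample $T$ contains every element independently with probability $1/(4\Delta)$, and conditioned on $T$ the other elements arrive in a uniformly random order.

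For a given sample and arrival order, let $S_j$ be the output when the index $j$ is drawn. The sample determines the two sets
\[
	Q = OPT \setminus T
	\qquad \text{and} \qquad
	H = \{u \in \cN : m(u) > \mu\} \enspace,
\]
both of which are disjoint from $T$. We call $T$ \textsf{good} if $|H| < 8\Delta$. The first lemma says that we can afford to consider only good samples, and to compete with $Q$ in place of $OPT$.

\begin{lemma} \label{lem:sample}
$\bE\bigl[f(Q) \cdot \good\bigr] \geq f(OPT)/2$.
\end{lemma}
\begin{proof}
Fix an enumeration $o_1, o_2, \dotsc$ of $OPT$, and let $O_i = \{o_1, \dotsc, o_{i - 1}\}$. By the union bound, $T$ misses $\DS{o_i} + o_i$ with probability at least $3/4$. In that case $o_i \in Q$, and $f(o_i \mid O_i \setminus T) \geq f(o_i \mid O_i)$ by Observation~\ref{obs:basic}(b). Since marginals are non-negative,
\[
	\bE[f(Q)]
	= \bE\Bigl[\sum_{i \,:\, o_i \in Q} f(o_i \mid O_i \setminus T)\Bigr]
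	\geq \frac{3}{4} \sum_i f(o_i \mid O_i)
	= \frac{3}{4} f(OPT) \enspace.
\]
Now fix a list of $\cN$ in non-increasing order of $m$. The set $H$ is a prefix of this list, so a sample that is not good misses the first $8\Delta$ elements of the list. This has probability at most $(1 - \frac{1}{4\Delta})^{8\Delta} \leq e^{-2} < 1/4$ (if $n < 8\Delta$, every sample is good). As $f(Q) \leq f(OPT)$, such samples contribute at most $f(OPT)/4$ to $\bE[f(Q)]$.
\end{proof}

Give each $u \in Q$ the weight $w(u) = f(u \mid Q \setminus \cN_u)$, and write $w(X) = \sum_{u \in X} w(u)$. By~\eqref{eq:telescope}, $w(Q) = f(Q)$ for every arrival order. Consider the buckets
\[
	Q_0 = \{u \in Q : w(u) > \mu\}
	\qquad \text{and} \qquad
	Q_j = \{u \in Q : 2\tau_j < w(u) \leq 4\tau_j\} \quad (1 \leq j \leq L) \enspace.
\]
Together they cover all the elements of weight above $2\tau_L$ (the overlap $Q_1 \subseteq Q_0$ is harmless). We charge each bucket $Q_j$ to the output $S_j$. For $Q_0$, the first update of $S$ already suffices, because few elements compete to make it.

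\begin{lemma} \label{lem:top}
For every good sample $T$, $\;\bE[w(Q_0) \mid T] \leq 9\Delta \cdot \bE[f(S_0) \mid T]$.
\end{lemma}
\begin{proof}
For $u \in Q$, let $\bar{w}(u) = \max\{f(u \mid D) : D \subseteq Q \cap \DS{u}\}$, and let $U = \{u \in Q : \bar{w}(u) > \mu\}$. Both are determined by $T$. Observation~\ref{obs:basic}(b) and the independence of $Q$ give $w(u) \leq \bar{w}(u) \leq m(u)$, and hence $Q_0 \subseteq U \subseteq H$.

For $u \in U$, let $\cE_u$ be the event that $u$ is the first element of $H \cup (Q \cap \DS{u})$ to arrive. This set avoids $T$ and has at most $9\Delta$ elements, so $\Pr[\cE_u \mid T] \geq 1/(9\Delta)$. The events $\cE_u$ are disjoint, since only one element of $H$ can come first.

Under the threshold $\tau_0 = \mu$, only an element of $H$ can trigger an update while $S$ is empty. Thus, if $\cE_u$ occurs, then $S$ is empty when $u$ arrives, and every subset of $Q \cap \DS{u}$ is feasible at that moment. The algorithm then makes an update with marginal at least $\bar{w}(u) > \mu$, so $f(S_0) \geq \bar{w}(u)$. It follows that
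\[
	9\Delta \cdot \bE[f(S_0) \mid T]
	\geq \sum_{u \in U} \bar{w}(u)
	\geq \bE[w(Q_0) \mid T] \enspace. \qedhere
\]
\end{proof}

The other buckets need no randomness. Intuitively, an output $S$ interferes with only $O(\Delta |S|)$ elements of $Q$ through the matroid or through dependencies. Any other element of $Q_j$ was turned down because $S$ already supplies half of its weight.

\begin{lemma} \label{lem:bucket}
For every sample, every arrival order and every $1 \leq j \leq L$, $\;w(Q_j) \leq 20\Delta^2 \cdot f(S_j)$.
\end{lemma}
\begin{proof}
Write $S = S_j$ and $\tau = \tau_j$. An update adds at most $\Delta$ elements and, by monotonicity, more than $\tau$ in value. Hence, $\tau |S| \leq \Delta f(S)$.

Repeated augmentation gives a set $K \subseteq Q \setminus S$ with $S \cup K \in \cI$ and $|Q \setminus K| \leq |S|$. Let $Z$ consist of the elements of $S \cup (Q \setminus K)$ and all their dependencies, so that $|Z| \leq 2\Delta |S|$. For $u \in K$, define
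\[
	a(u) = f(u \mid K \setminus \cN_u)
	\qquad \text{and} \qquad
	b(u) = f(u \mid S \cup (K \setminus \cN_u)) \enspace.
\]
These numbers have two properties.
\begin{enumerate}
\item[(i)] \emph{If $u \in K$, then $b(u) \leq \tau$.}
Let $S'$ be the algorithm's set when $u$ arrives, let $B = S \cup (K \setminus \cN_u)$, and let $D = (B \setminus S') \cap \DS{u}$. Since $u \notin S$, its arrival triggers no update, and later updates add only elements outside $\cN_u$. Thus, $D$ avoids $\cN_u$. Moreover, $S' \cup D + u \subseteq S \cup K$ is independent. So $D$ was feasible for $u$ and did not pass the threshold. By Observation~\ref{obs:basic}(b), $b(u) = f(u \mid B) \leq f(u \mid S' \cup D) \leq \tau$.

\item[(ii)] \emph{If $u \in K \setminus Z$, then $a(u) \geq b(u)$ and $a(u) \geq w(u)$.}
By Observation~\ref{obs:basic}(a), $u$ has no dependency in $S$ and none in $Q \setminus K$. The two inequalities now follow from Observation~\ref{obs:basic}(b).
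\end{enumerate}
Therefore, $a(u) - b(u)$ is at least $\tau$ on $Q_j \setminus Z$, which is a subset of $K$. It is at least $0$ on the rest of $K \setminus Z$, and at least $-\tau$ on $K \cap Z$. Summing over $K$ and applying~\eqref{eq:telescope} twice,
\[
	\tau(|Q_j| - |Z|) - \tau |Z|
	\leq \sum_{u \in K} \bigl(a(u) - b(u)\bigr)
	= f(K) - f(S \cup K) + f(S)
	\leq f(S) \enspace.
\]
This yields $\tau |Q_j| \leq f(S) + 4\Delta \tau |S| \leq 5\Delta^2 f(S)$. Finally, $w(Q_j) \leq 4\tau |Q_j|$ by the definition of $Q_j$.\footnote{The corresponding step in the arXiv version of~\cite{FI17} (Lemma~5.4) applies augmentation within one bucket, and its count does not appear to cover dependencies that lie in $OPT$ outside that bucket. Augmenting from all of $Q$ avoids this difficulty.}
\end{proof}

It remains to add up the buckets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At most $k$ elements of $Q$ lie in no bucket, and each of them has weight at most $2\tau_L \leq \mu/(4k) \leq f(OPT)/(4k)$. Hence, for every good $T$, Lemmata~\ref{lem:top} and~\ref{lem:bucket} give
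\[
	f(Q) - \frac{f(OPT)}{4}
	\leq \sum_{j = 0}^L \bE[w(Q_j) \mid T]
	\leq 20\Delta^2 \sum_{j = 0}^L \bE[f(S_j) \mid T]
	= 20\Delta^2 (L + 1) \cdot \bE[f(ALG) \mid T] \enspace,
\]
where the equality holds because the index is drawn uniformly and independently. Multiply by $\good$ and take expectations. By Lemma~\ref{lem:sample} and the non-negativity of $f$,
\[
	\frac{f(OPT)}{2} - \frac{f(OPT)}{4}
	\leq 20\Delta^2 (L + 1) \cdot \bE[f(ALG)] \enspace.
\]
The competitive ratio is thus at most $80\Delta^2(L + 1) = 80(d + 1)^2(\lceil \log_2 k \rceil + 4)$.
\end{proof}

\appendix

\section{Normalizing the objective function} \label{app:normalized}

The following reduction also appears in~\cite{FI17}.

\begin{reduction} \label{r:normalized}
Let $\alpha \geq 1$. An algorithm that is $\alpha$-competitive whenever $f(\varnothing) = 0$ is $\alpha$-competitive on all instances.
\end{reduction}
\begin{proof}
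The function $f - f(\varnothing)$ is non-negative and monotone, and it has the same marginals, dependencies and optimal sets as $f$. The algorithm therefore behaves identically on the two functions, and so $\bE[f(ALG)] \geq f(\varnothing) + (f(OPT) - f(\varnothing))/\alpha \geq f(OPT)/\alpha$.
\end{proof}

\end{document}
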